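# Verifying Bipartiteness in Cube-Root Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a short written proof can help in testing whether a bounded-degree graph is bipartite. For $N$-vertex graphs and proofs of $p$ bits, $\Theta(\sqrt{N/p})$ queries are necessary and sufficient, for every $p$ between a constant multiple of $\log N$ and $N$. Hence the complexity of non-interactive proofs of proximity for bipartiteness (proof length plus queries) is $\Theta(N^{1/3})$. It was previously known to lie between $\Omega(N^{1/4})$ and $\widetilde O(\sqrt N)$. A variant of our verifier runs in time $\widetilde O(N^{1/3})$.

The starting point is the random parity labeling by which Czumaj, Goldreich, Ron, Seshadhri, Shapira and Sohler reduced finding cycles to testing bipartiteness. We use it to show that a verifier must close a cycle, and that a proof helps only by pinning down some edges in advance. The matching verifier rests on an inequality for random spanning forests that holds in every graph. The same inequality yields a sublinear honest prover for an interactive proof with $O(\log N)$ queries, with no mixing assumption.

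## 1 Introduction

Suppose that someone claims that a huge bounded-degree graph is bipartite, and we wish to confirm that it is at least close to being so. On our own, we need about $\sqrt N$ queries to the graph. If the claimant writes down a 2-coloring, then a constant number of queries will do, but the coloring is $N$ bits long. Can the written proof and the number of queries both be much smaller than $\sqrt N$? We show that they can, and we find the optimal trade-off between them.

### 1.1 Our main results

We consider $N$-vertex graphs of degree at most $d$. Such a graph is *$\epsilon$-far from bipartite* if every 2-coloring leaves more than $\epsilon dN$ monochromatic edges.

In a *non-interactive proof of proximity*, or *MAP*, a verifier reads a $p$-bit proof and makes $q$ queries to the graph. It should accept a bipartite graph when given a suitable proof, and reject an $\epsilon$-far graph when given any proof. The *complexity* of the MAP is $p+q$. This model is due to Gur and Rothblum [GuR18], and bipartiteness is one of the problems they studied in it.

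To the best of our knowledge, the following was known for constant $d$ and $\epsilon$.

- Without a proof, $\widetilde\Theta(\sqrt N)$ queries are necessary and sufficient [GR99, GR02]. Fei and Rubinfeld [FR26] recently improved the upper bound to $O(\sqrt N\log N)$.
- Every MAP yields a tester with $O(pq)$ queries [GuR18]. Thus $pq=\Omega(\sqrt N)$, and the complexity is $\Omega(N^{1/4})$.
- Under the promise that random walks on the graph mix rapidly, there is a MAP with $q=\widetilde O(N/p)$ [GuR18]. Its complexity is never below $\sqrt N$.

This left open whether a proof can reduce the complexity polynomially, even on expanders. We improve both bounds until they meet.

**Theorem 1.1** *(verifying with a $p$-bit proof):* There is a universal constant $C$ such that, whenever $C\log N\le p\le N$, bipartiteness has a MAP with proof length $p$ and query complexity $O(\epsilon^{-4}\sqrt{dN/p})$.

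**Theorem 1.2** *(a matching lower bound):* Let $d\ge3$ and $\epsilon\le 1/(300d)$. Every MAP for bipartiteness with proof length $p$ and query complexity $q$ satisfies $(p+1)\,q^2=\Omega(N)$.

Theorem 1.1 needs no promise on the graph, and Theorem 1.2 applies to adaptive verifiers with two-sided error.

**Corollary 1.3** *(the complexity of bipartiteness):* For fixed $d\ge 3$ and $0<\epsilon\le1/(300d)$, the MAP complexity of bipartiteness is $\Theta(N^{1/3})$.

The model does not charge for computation, and the verifier of Theorem 1.1 uses a table found by exhaustive search. At the cost of logarithmic factors, the table can be avoided.

**Theorem 1.4** *(efficient verification):* For every $1\le t\le\sqrt N$, bipartiteness has a MAP with a uniform verifier that makes $\widetilde O(t)$ queries, and whose proof length and running time are $\widetilde O(t+N/t^2)$. Here $\widetilde O$ hides a polynomial in $d$, $1/\epsilon$ and $\log N$.

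In particular, verification takes time $\widetilde O(N^{1/3})$.

### 1.2 The cycle-finding connection

Czumaj et al. [CGRSSS14] find cycles in a graph by replacing each edge with a path of random parity and then running a bipartiteness tester. Their reduction rests on two facts. On a forest, every assignment of parities is consistent with some 2-coloring. On a graph with many more edges than a forest, a random assignment is far from consistent, because there are too few colorings to account for it. They did not consider proofs of proximity.

We use these facts in the opposite direction. Compare random parities with parities induced by a hidden random coloring. The first graph is far from bipartite and the second is bipartite, yet they look the same to an observer who has seen only a forest. So a verifier has to close a cycle, and the question is how much a proof can help it do so. Similar comparisons underlie the lower bounds for testers without proofs, both classical [GR02] and quantum [KSS26].

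We show that a $p$-bit proof is worth no more than $O(pq)$ edges revealed in advance. In a random graph, one query runs into these edges with probability $O(pq/N)$. This forces $pq^2=\Omega(N)$.

The calculation also shows what an optimal proof must achieve. Each of its bits should account for a path of about $q$ edges, which can be reached in $q$ steps from about $q^2$ vertices.

### 1.3 Techniques

#### 1.3.1 Growing large trees by short walks

Suppose that the graph is partitioned into rooted trees, and that each vertex can quickly find a walk to its root. In a bipartite graph, the color of a root determines the colors in its tree, so one proof bit per tree suffices. Breadth-first search gives trees of size about $t$ with $t$ queries. We need size $t^2$.

This is impossible in some graphs, such as a long path. There, however, few edges leave the trees, so the roots may be colored arbitrarily. The next theorem says that in any graph, almost every edge either lies inside a tree or joins two large trees.

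**Theorem 1.5** *(few edges leave small trees):* For every graph of degree bound $d$ and every integer $t\ge1$, there is a random partition of the vertices into rooted trees with the following properties.

1. Given access to the random choices, a walk from any vertex to its root can be found with $t$ queries in expectation.
2. For every $\gamma\in(0,1)$, the expected number of edges that leave a tree with at most $\gamma^5t^2/(256d)$ vertices is at most $\gamma dN$.

The partition is the forest generated by Wilson's algorithm [Wil96] with killed random walks. Quadratic volume growth is known for uniform spanning forests of high-dimensional transitive graphs [Hut20]. The point of Theorem 1.5 is that it assumes nothing about the geometry.

Its proof uses the conductance martingale of Morris [Mor03] (see also [LMS08]). We observe that an edge that is likely to leave the tree forces this martingale to fluctuate. A non-negative martingale cannot fluctuate for long while staying small.

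#### 1.3.2 Replacing a proof by pinned edges

For the lower bound, we pass from a proof to a set of pinned edges by presampling. This method originates with Unruh [Unr07], and our version follows the dense-source arguments of [GLMWZ16, CDGS18]. The counting argument of [CGRSSS14] then shows that random parities remain far from consistent, whichever edges were pinned.

### 1.4 Another perspective: Computing with advice

The curve $pq^2\approx N$ also governs generic algorithms for the discrete logarithm with preprocessing [BL13, CK18]. There, the advice describes the endpoints of pseudorandom walks that merge once they meet. We borrow this idea.

In a group, every step can land at a nearly uniform element. In an arbitrary graph, such a walk may fall into a short loop almost at once. Wilson's algorithm gets the walk out of its loops, and Theorem 1.5 shows that the quadratic gain survives wherever it is needed.

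### 1.5 Further reflections regarding interaction

Rothblum, Vadhan and Wigderson [RVW13] gave an interactive proof of proximity for bipartiteness of well-mixing graphs. Amir, Goldreich and Rothblum [AGR25] studied such proofs in which the honest prover is also sublinear, again with a mixing assumption in the case of bipartiteness. Neither assumption is needed.

**Theorem 1.6** *(interactive verification):* Bipartiteness has a two-message interactive proof of proximity with perfect completeness, $O(\epsilon^{-3}\log N)$ queries and $O(\epsilon^{-1}\log N)$ bits of communication. Furthermore, on every bipartite graph, a prover that makes $\sqrt{dN}\cdot\mathrm{poly}(\epsilon^{-1}\log N)$ queries convinces the verifier with probability at least $0.9$.

The protocol is essentially that of [RVW13]. Its soundness on general graphs, with a larger polynomial in $1/\epsilon$, is implicit in the analysis of [FR26]. We give a short direct proof, and our main addition is the sublinear prover.

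Logarithmic complexity is optimal (see Section 6). Thus bipartiteness has complexity $\widetilde\Theta(N^{1/2})$ with no proof, $\Theta(N^{1/3})$ with a written proof, and $\Theta(\log N)$ with interaction.

### 1.6 Organization

Section 2 gives the definitions and the standard facts that we use. Theorem 1.5 is proved in Section 3, and Theorems 1.1 and 1.4 are derived from it in Section 4. Section 5 proves Theorem 1.2 and can be read independently. Section 6 treats interaction, and Section 7 lists open problems.

## 2 Preliminaries

The input is a simple graph $G=([N],E)$ of degree at most $d\le N$. A *slot* is a pair $(v,i)\in[N]\times[d]$. Querying it returns the $i$th neighbor of $v$, or $0$ if there is none. Each edge occupies two slots. We assume $0<\epsilon<1$.

**Definition 2.1** *(MAPs for bipartiteness):* A MAP with proof length $p$ and query complexity $q$ is a randomized algorithm that receives $N,d,\epsilon$ and a string $w\in\{0,1\}^p$, makes at most $q$ queries to $G$, and satisfies two conditions.

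1. If $G$ is bipartite, then some $w$ is accepted with probability at least $2/3$.
2. If $G$ is $\epsilon$-far from bipartite, then every $w$ is accepted with probability at most $1/3$.

In an *interactive* proof of proximity, $w$ is replaced by a conversation with a prover who knows $G$ but does not see the verifier's coins.

**Terminology.** Fix an integer $t\ge1$. A *card* is a random variable that equals `stop` with probability $1/(t+1)$, and is otherwise a uniform index in $[d]$.

A *$t$-walk* draws an independent card at each step. On `stop`, it ends. On index $i$, it *moves* to the $i$th neighbor of the current vertex, or stays in place if there is none. It makes $t$ queries in expectation. The transition matrix of a non-stopping step is $I-L/d$, where $L$ is the Laplacian of $G$. This matrix is doubly stochastic.

**Random spanning trees.** A *network* is a finite connected multigraph with positive conductances on its edges. Its *random spanning tree* is chosen with probability proportional to the product of the conductances of its edges. The *network walk* chooses an incident edge with probability proportional to its conductance. We use the following facts [LP16, Chapters 2 and 4].

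- **(F1)** The effective conductance between $x$ and $y$ is the minimum of $\sum_{e=\{u,v\}}c_e(f(u)-f(v))^2$ over all $f$ with $f(x)=0$ and $f(y)=1$, where $c_e$ is the conductance of $e$.
- **(F2)** An edge $e$ is in the tree with probability $c_e$ divided by the effective conductance between its endpoints.
- **(F3)** Conditioning on the presence (resp., absence) of an edge gives the random spanning tree of the network with this edge contracted (resp., deleted).
- **(F4)** The tree path from $y$ to $z$ is distributed as the loop erasure of the network walk from $y$ stopped at $z$. In particular, its last edge is distributed as the edge by which this walk enters $z$.

## 3 Growing Large Trees by Short Walks

In this section we prove Theorem 1.5. Let $\lambda=d/t$. Form a network $G^+$ by giving each edge of $G$ conductance $1$, and joining each vertex to a new vertex $\partial$ by an edge of conductance $\lambda$. If `stop` is read as a move to $\partial$, then a $t$-walk is the network walk on $G^+$, apart from steps that stay in place.

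**Construction 3.1** *(walks that share a deck):* A *deck* $\omega$ consists of independent cards $\omega(x,j)$, for $x\in[N]$ and $j\ge1$. The *$\omega$-walk from $v$* uses $\omega(x,j)$ on the $j$th occasion that it needs a card at $x$. The count starts afresh for each walk. The vertex at which this walk stops is denoted $\rho(v)$.

Each $\omega$-walk is distributed as a $t$-walk, since it never reads a card twice. The joint behavior of these walks is described by Wilson's cycle-popping theorem.

**Theorem 3.2** ([Wil96]; see [LP16, Section 4.1]): With probability 1, there is a spanning tree of $G^+$ in which, for every $v$, the path from $v$ to $\partial$ is the loop erasure of the $\omega$-walk from $v$. This tree is distributed as the random spanning tree of $G^+$.

Deleting $\partial$ leaves a spanning forest $F$ of $G$. Its *roots* are the former neighbors of $\partial$, and the root of the tree containing $v$ is $\rho(v)$. This gives the first item of Theorem 1.5.

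For the second item, set
$$K=\gamma^5t^2/256 .$$
A tree $T$ of $F$ is *small* if $d|T|\le K$, where $|T|$ is its number of vertices, and is *large* otherwise. There are at most $dN/K$ large trees. An edge of $G$ is *exposed* if it has exactly one endpoint in some small tree. We must show that the expected number of exposed edges is at most $\gamma dN$.

### 3.1 Exploring one tree

Fix a vertex $o$, condition on its being a root, and let $T_o$ be its tree. We write $\mathbb E_o$ for expectation under this conditioning.

We reveal $T_o$ one edge at a time, starting from $S_0=\{o\}$ and $D_0=\emptyset$. In step $i$, take the first edge $e_i\in E\setminus D_i$ that has exactly one endpoint in $S_i$, and let $y_i$ be its other endpoint. If $e_i\in F$, add $y_i$ to $S_i$. Otherwise, add $e_i$ to $D_i$. This defines $S_{i+1}$ and $D_{i+1}$.

The process ends when there is no such edge. At that point $S_i$ is the vertex set of $T_o$, and every edge leaving $T_o$ has been examined. There are at most $d|T_o|$ steps.

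For $f:[N]\to\mathbb R$, define
$$\mathcal E_i(f)=\sum_{\{u,v\}\in E\setminus D_i}(f(u)-f(v))^2+\lambda\sum_{v\in[N]}(1-f(v))^2 .$$
Let $M_i$ be the minimum of $\mathcal E_i$ over functions that vanish on $S_i$. Let $f_i$ be the minimizer, and put $h_i=f_i(y_i)$.

By (F1), $M_0$ is the effective conductance between $o$ and $\partial$ in $G^+$. So (F2) gives
$$\Pr[o\text{ is a root}]=\lambda/M_0. \tag{1}$$

The next claim contains the martingale of [Mor03]. We include a proof because we need its exact increments.

**Claim 3.3** *(one step of the exploration):* Condition on the history before step $i$.

1. The probability that $y_i\notin T_o$ is $h_i$.
2. For some $r\in(0,1)$, we have $M_{i+1}=M_i+h_i^2/r$ with probability $r$, and $M_{i+1}=M_i-h_i^2/(1-r)$ otherwise.

**Proof:** By (F3), the unrevealed part of the spanning tree is the random spanning tree of a network $H$, obtained from $G^+$ by deleting $D_i$ and merging $S_i\cup\{\partial\}$ into one vertex $z$. We have $y_i\notin T_o$ exactly when the tree path from $y_i$ enters $z$ by an edge that originally led to $\partial$. By (F4), this has the same probability as the event that the network walk on $G^+\setminus D_i$ from $y_i$ reaches $\partial$ before $S_i$.

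Extend $f_i$ by $f_i(\partial)=1$. Being a minimizer, it is harmonic outside $S_i\cup\{\partial\}$. Hence the latter probability is $f_i(y_i)$, which proves the first item.

For the second item, let $A$ be the principal submatrix of the Laplacian of $G^+\setminus D_i$ indexed by $[N]\setminus S_i$. For every $\varphi$ that vanishes on $S_i$,
$$\mathcal E_i(f_i+\varphi)=M_i+\varphi^{\top}A\varphi .$$
Define $r$ by $1/r=\min\{\varphi^\top A\varphi:\varphi(y_i)=1\}$. By (F1), $1/r$ is the effective conductance between $y_i$ and $z$ in $H$. It is at least $1+\lambda$, so $r\in(0,1)$. By (F2), $e_i\in F$ with probability $r$.

By scaling, the minimum of $\mathcal E_i$ over functions that vanish on $S_i$ and equal $\xi$ at $y_i$ is
$$M_i+(\xi-h_i)^2/r .$$
If $e_i\in F$, then $\xi=0$ is imposed, and $M_{i+1}=M_i+h_i^2/r$. If $e_i\notin F$, then the term $\xi^2$ is removed from the energy. In this case
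$$M_{i+1}=M_i+\min_\xi\left\{\frac{(\xi-h_i)^2}{r}-\xi^2\right\}=M_i-\frac{h_i^2}{1-r},$$
where the minimum is attained at $\xi=h_i/(1-r)$. ∎

Thus $(M_i)$, kept constant after the last step, is a non-negative martingale.

**Claim 3.4** *(the cost of fluctuating):* For every $a>0$,
$$\mathbb E_o\Big[\sum_{i:\,M_i\le a}h_i^4\Big]\le 2aM_0 ,$$
where the sum ranges over steps of the exploration.

**Proof:** Let $\psi(x)=x-x^2/(2a)$ for $0\le x\le a$, and $\psi(x)=a/2$ for $x>a$. This function is concave and differentiable, and $0\le\psi(x)\le x$.

Compare $\psi(M_{i+1})$ with the tangent to $\psi$ at $M_i$, evaluated at $M_{i+1}$. The tangent value is an upper bound, and its conditional expectation is $\psi(M_i)$. If $M_i\le a$ and the martingale moves down, then $\psi(M_{i+1})$ lies below the tangent value by exactly $h_i^4/(2a(1-r)^2)$. The downward move has probability $1-r$. Therefore,
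$$\mathbb E_o[\psi(M_{i+1})\mid\text{history}]\le\psi(M_i)-\frac{h_i^4}{2a}\cdot\mathbf 1[M_i\le a].$$
Sum over $i$, and use $\psi\ge0$ and $\psi(M_0)\le M_0$. ∎

### 3.2 Summing over the roots

Let $B_o$ be the number of edges leaving $T_o$ if this tree is small, and $0$ otherwise. Since $B_o\le K$, we have
$$B_o\le K\cdot\mathbf 1[\max_iM_i>a]+|\{i: M_i\le a,\ y_i\notin T_o\}| .$$

By the maximal inequality for non-negative martingales, the first term has expectation at most $KM_0/a$. By Claim 3.3, the second has expectation $\mathbb E_o[\sum_{i:M_i\le a}h_i]$. For every $\theta>0$ and $h\ge0$ we have $h\le\theta+h^4/\theta^3$. Hence Claim 3.4 gives
$$\mathbb E_o[B_o]\le M_0\left(\frac Ka+\frac{2a}{\theta^3}\right)+\theta d\cdot\mathbb E_o[|T_o|].$$

Multiply by the probability that $o$ is a root, and sum over $o$. By Eq. (1), the factor $M_0$ cancels. The sizes of the trees add up to $N$. Since $\lambda=d/t$, the expected number of exposed edges is at most
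$$dN\left(\frac{K}{at}+\frac{2a}{\theta^3t}+\theta\right).$$

**Conclusion.** Take $\theta=\gamma/2$ and $a=\gamma^4t/64$. The three terms in parentheses become $\gamma/4$, $\gamma/4$ and $\gamma/2$. Theorem 1.5 follows. ∎

## 4 Verifying Bipartiteness

The proof string will describe a rule for computing the color of any vertex. The verifier applies this rule at both ends of a few random edges.

**Construction 4.1** *(the coloring defined by a key):* Fix a cutoff $\ell$. A *key* consists of cards $\omega(x,j)$, for $x\in[N]$ and $j\le\ell$, and a function $c:[N]\to\{0,1\}$.

To compute $\mathrm{col}(v)$, run the $\omega$-walk from $v$ for at most $\ell$ cards. If none of them is `stop`, we say that $v$ *fails*, and set $\mathrm{col}(v)=0$. Otherwise, $\mathrm{col}(v)$ is $c(\rho(v))$ plus the number of moves of the walk, modulo 2.

The key is *good for $G$* if $\mathrm{col}$ leaves at most $\epsilon dN/4$ monochromatic edges.

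**Algorithm 4.2** *(the verifier):* Given a description of a key, proceed as follows.

1. Select $s=\lceil12/\epsilon\rceil$ slots uniformly and independently.
2. For each slot that holds an edge, compute the colors of both endpoints.
3. Accept if and only if at most $\epsilon s$ of the slots hold monochromatic edges.

The algorithm makes $O(\ell/\epsilon)$ queries.

**Claim 4.3** *(analysis of the verifier):* A good key is accepted with probability at least $5/6$. If $G$ is $\epsilon$-far from bipartite, then every key is rejected with probability at least $5/6$.

**Proof:** The key and the graph determine $\mathrm{col}$. So the count in Step 3 is binomial, and its variance is at most its mean. For a good key, the mean is at most $\epsilon s/2$. For an $\epsilon$-far graph, it exceeds $2\epsilon s$. In both cases, Chebyshev's inequality bounds the error by $2/(\epsilon s)\le1/6$. ∎

It remains to show that every bipartite graph has a good key with a short description. If $\chi$ is a proper 2-coloring of $G$ and $v$ does not fail, then
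$$\mathrm{col}(v)=\chi(v)\oplus\chi(\rho(v))\oplus c(\rho(v)). \tag{2}$$
So an edge whose endpoints do not fail is properly colored if they have the same root, or if $c$ agrees with $\chi$ on both roots.

### 4.1 Obtaining the optimal trade-off

Set
$$\gamma=\frac{\epsilon}{16},\qquad t=\left\lceil\sqrt{\frac{512\,dN}{\gamma^5p}}\right\rceil,\qquad \ell=\lceil(t+1)\ln(1/\gamma)\rceil .$$
Then there are at most $dN/K\le p/2$ large trees.

**Claim 4.4** *(a random key):* Let $G$ be bipartite. A key formed from a random deck and an independent uniform function $c$ is good with probability at least $2^{-p/2-1}$.

**Proof:** Each vertex fails with probability $(1-1/(t+1))^\ell\le\gamma$. By Theorem 1.5, the expected number of edges that are exposed or have a failing endpoint is at most $2\gamma dN$. So, with probability at least $1/2$, there are at most $4\gamma dN=\epsilon dN/4$ such edges.

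Given the deck, $c$ agrees with $\chi$ on the roots of all large trees with probability at least $2^{-p/2}$. In that case, Eq. (2) shows that all the other edges are properly colored. ∎

We now follow Newman's method for reducing shared randomness [New91]. Draw a list of
$$J=\lceil2^{p/2+1}dN\ln(N+1)\rceil+1$$
independent keys. For a fixed bipartite input, the probability that none of them is good is less than $(N+1)^{-dN}$. There are at most $(N+1)^{dN}$ inputs, counting all orders of the adjacency lists. Hence some list contains a good key for every bipartite input.

Fix the lexicographically first such list. It depends only on $N,d,\epsilon$ and $p$, so the verifier can find it without making queries.

**Conclusion.** The proof is an index into the list. Its length is $p/2+O(\log N)$, which is at most $p$ when $p\ge C\log N$. The verifier rejects invalid indices, and otherwise runs Algorithm 4.2. It makes $O(\ell/\epsilon)=O(\epsilon^{-4}\sqrt{dN/p})$ queries. Theorem 1.1 follows. ∎

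### 4.2 Obtaining an efficient verifier

We now generate the deck from a short seed. The difficulty is that the size of a tree depends on far more than $\widetilde O(t)$ cards. We therefore replace the condition that a tree is small by a low-degree polynomial in its size.

Changing the parameters by constant factors, assume that $d$ and $t+1$ are powers of two. A card is then determined by $\log_2(d(t+1))$ uniform bits. Set
$$\gamma=\epsilon/80,\qquad \ell=\lceil(t+1)\ln(N/\gamma)\rceil,\qquad K=\gamma^5t^2/256 .$$
Let $m$ be the least odd integer that is at least $8d\ell^2/(\gamma K)$, and put
$$R=8m\ell^2,\qquad k=R/m^2 .$$
Then $m=\widetilde O(1)$ and $2^{1-m}\le\gamma$. Also, $k\le\gamma K/d$ and $k=\Omega(\gamma K/d)$.

In this subsection, write $\rho(v)=\bot$ if $v$ fails. Let $X_v$ be the number of vertices $x$ with $\rho(x)=\rho(v)\ne\bot$.

**Claim 4.5** *(moments of the tree size):* For a random deck, $\mathbb E[X_v^j]\le j!\,\ell^{2j}$ for every $j\ge1$.

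**Proof:** Expand $X_v^j$ as a sum over $x_1,\dots,x_j$. Condition on the truncated walks from $v,x_1,\dots,x_{i-1}$, and let $\Gamma$ be the set of at most $i\ell$ vertices at which they read cards.

To stop at $\rho(v)$, the walk from $x_i$ must visit $\Gamma$ at one of the times $0,\dots,\ell-1$. Until its first such visit, it reads only unexamined cards. By double stochasticity, the probability of a visit, summed over all choices of $x_i$, is at most $\ell|\Gamma|\le i\ell^2$. Apply this bound for $i=j,j-1,\dots,1$. ∎

**Claim 4.6** *(a polynomial that detects small values):* There is a non-negative polynomial $P$ of degree $m-1$ such that $P(x)\ge1/3$ for $0\le x\le k$, and
$$P(x)\le\mathbf 1[x\le K/d]+\gamma+(4x/R)^{m-1}\qquad\text{for all }x\ge0 .$$

**Proof:** We use the Fejér kernel. Let
$$P(x)=\prod_{j=1}^{(m-1)/2}\left(1-\frac{x}{R\sin^2(j\pi/m)}\right)^2 .$$
For $x=R\sin^2\phi$ with $0\le\phi\le\pi/2$, the product formula for $\sin m\phi$ gives $P(x)=(\sin m\phi/(m\sin\phi))^2$. Hence $P(x)\le\min(1,k/x)$ on $[0,R]$, and $k/x\le\gamma$ when $x>K/d$.

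If $x\le k$, then $\sin\phi\le1/m$. So $m\phi\le\pi/2$, and $P(x)\ge4/\pi^2>1/3$.

If $x\ge R$, bound the absolute value of each factor inside the square by $x/(R\sin^2(j\pi/m))$. Since $\prod_j\sin^2(j\pi/m)=m/2^{m-1}$, this gives $P(x)\le(4x/R)^{m-1}$. ∎

Consider the following sum over ordered pairs of adjacent vertices:
$$Z=\sum_{(u,v)}\mathbf 1[\rho(u)\ne\rho(v)]\cdot P(X_u).$$
For a random deck, some vertex fails with probability at most $\gamma$. If none fails, then every pair with $\rho(u)\ne\rho(v)$ and $X_u\le K/d$ is an exposed edge. Thus Theorem 1.5 and the last two claims give
$$\mathbb E[Z]\le(\gamma+2\gamma+\gamma+2^{1-m})\,dN\le5\gamma dN. \tag{3}$$

Expanding $P(X_u)$ expresses $Z$ as a linear combination of indicators. Each indicator is determined by at most $m+1$ truncated walks, and so by adaptively reading at most $(m+1)\ell$ cards. Since $R\sin^2(j\pi/m)\ge1/m$, the absolute values of the coefficients sum to at most
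$$\Lambda=dN(1+mN)^m .$$

**Generating the deck.** We use two-level hashing, in the spirit of [DM90]. Let $\kappa$ be the least power of two that is at least $(m+1)\ell$. Choose $b=\widetilde O(1)$ such that $\eta:=\kappa/b!\le\gamma/\Lambda$.

View the addresses $(x,j)\in[N]\times[\ell]$ as elements of a binary field of size at least $\max(N\ell,\kappa,d(t+1))$ and at most polynomial in this quantity. The seed consists of independent random polynomials $g_0,g_1,\dots,g_\kappa$ of degree less than $b$. For an address $z$, the leading bits of $g_0(z)$ select a bucket $i\in[\kappa]$, and the leading bits of $g_i(z)$ give the card. The seed has $\widetilde O(t)$ bits, and a card is computed in time $\widetilde O(1)$.

Fix at most $\kappa$ distinct addresses. The probability that some bucket receives $b$ or more of them is at most $\kappa\binom\kappa b\kappa^{-b}\le\eta$. For every other choice of $g_0$, their cards are independent and correctly distributed.

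Consequently, every leaf of a decision tree that reads at most $\kappa$ cards is reached with at least $1-\eta$ times its probability under a random deck. The two distributions on leaves are therefore within statistical distance $\eta$.

It follows that, for a random seed, Eq. (3) holds with an additional error of at most $\eta\Lambda\le\gamma$. Thus $\mathbb E[Z]\le6\gamma dN$. Also, each vertex fails with probability at most $\gamma/N+\eta\le\gamma$.

**The proof string.** It consists of a seed and a list. The list holds the pair $(r,\chi(r))$ for each vertex $r$ that equals $\rho(x)$ for more than $k$ vertices $x$. It has at most $N/k=\widetilde O(N/t^2)$ entries. The verifier defines $c(r)$ by the first entry for $r$, or as $0$ if there is none, and runs Algorithm 4.2.

By Eq. (2), a monochromatic edge either has a failing endpoint, or can be written as $(u,v)$ with $\rho(u)\ne\rho(v)$ and $X_u\le k$. By Claim 4.6, there are at most $3Z$ edges of the second kind. The expected number of monochromatic edges is thus at most $19\gamma dN<\epsilon dN/4$. So some seed gives a good key.

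**Conclusion.** Claim 4.3 gives completeness and soundness. The verifier computes $\widetilde O(t)$ cards, keeps the visit counts of each walk in a search tree, and scans the list $O(1/\epsilon)$ times. Theorem 1.4 follows. ∎

## 5 Proof of the Lower Bound

Let $n=\lfloor N/8\rfloor\ge7$. Suppose, towards a contradiction, that there is a MAP with $q\ge1$ and
$$(4p+1)\,q^2\le n/10. \tag{4}$$

We use the transformation of [CGRSSS14], with paths of lengths two and three so that the resulting graph is simple.

**Construction 5.1** *(encoding parities by paths):* Let $U$ and $W$ be disjoint sets of size $n$. An *instance* $x$ consists of bijections $\pi_1,\pi_2,\pi_3:U\to W$ and a label $\sigma(e)\in\{0,1\}$ for each $e=(i,u)\in[3]\times U$. We view $e$ as a *link* between $u$ and $\pi_i(u)$.

The graph $G_x$ has the vertices $U\cup W$, two auxiliary vertices $a_e,b_e$ for each link, and $N-8n$ further isolated vertices.

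- If $\sigma(e)=0$, then $G_x$ contains the path $u,a_e,\pi_i(u)$, and $b_e$ is isolated.
- If $\sigma(e)=1$, then $G_x$ contains the path $u,a_e,b_e,\pi_i(u)$.

The $i$th neighbor of a vertex of $U\cup W$ lies on the path of its link with index $i$. An auxiliary vertex lists first its neighbor in the direction of $U$.

The graph has degree at most 3. A coloring $\chi:U\cup W\to\{0,1\}$ *violates* the link $e=(i,u)$ if $\chi(u)\oplus\chi(\pi_i(u))\ne\sigma(e)$. It extends to a proper coloring of the path of $e$ exactly when it does not violate $e$.

The *record* of a link is the tuple $(i,u,\pi_i(u),\sigma(i,u))$. A *probe* specifies an index $i$ and a vertex of $U\cup W$, and returns the record of the corresponding link. A query to $G_x$ can be answered with at most one probe. We may therefore assume that the verifier makes at most $q$ probes to $x$.

Let $\mathcal Y$ be the following distribution on instances. Choose the bijections and a coloring $\chi$ uniformly and independently, and label the links so that none is violated. Then $G_x$ is always bipartite.

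A *view* is a set of records that occur together with positive probability under $\mathcal Y$. We identify a view with the event that all its records occur.

**Claim 5.2** *(replacing the proof by pinned links):* There are a string $w$ and a view $\alpha$, with $|\alpha|\le4pq$, such that the verifier accepts $w$ with probability at least $0.56$ when $x$ is drawn from $\mathcal Y$ conditioned on $\alpha$.

**Proof:** By completeness and averaging, there are a string $w$ and a set $A$ of instances, with $\Pr_{\mathcal Y}[A]\ge2^{-p}$, such that $w$ is accepted with probability at least $2/3$ on every member of $A$. Choose a view $\alpha$ that maximizes
$$\Pr[A\mid\alpha]\cdot2^{-|\alpha|/(4q)} .$$
Comparison with the empty view shows that the maximum is at least $2^{-p}$. Hence $|\alpha|\le4pq$.

Let $\beta$ be a set of at most $q$ records such that $\alpha\cup\beta$ is a view. Maximality gives $\Pr[A\mid\alpha\cup\beta]\le2^{1/4}\Pr[A\mid\alpha]$. By Bayes' rule,
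$$\Pr[\beta\mid A,\alpha]\le2^{1/4}\Pr[\beta\mid\alpha].$$
If $\alpha\cup\beta$ is not a view, then both sides are zero.

For fixed coins, the verifier is a decision tree. Each leaf is reached exactly when a certain set $\beta$ of at most $q$ records occurs. Sum the last inequality over the accepting leaves, and average over the coins. The acceptance probability conditioned on $\alpha$ is then at least $2^{-1/4}\cdot2/3>0.56$. ∎

Fix these $w$ and $\alpha$. Define a second distribution $\mathcal N$ as follows. The bijections are uniform subject to containing the links of $\alpha$. These links keep their labels, and all other labels are independent uniform bits.

**Claim 5.3** *(random parities are far from consistent):* With probability at least $1-2^{-0.65n}$ over $x\sim\mathcal N$, the graph $G_x$ is $\epsilon$-far from bipartite.

**Proof:** By Eq. (4), at least $2.9n$ labels are random. A fixed coloring of $U\cup W$ violates each of these links independently with probability $1/2$. The probability that it violates at most $0.03n$ of them is at most
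$$2^{-2.9n}\sum_{j\le0.03n}\binom{3n}{j}\le2^{-2.9n+3nH_2(0.01)}\le2^{-2.65n},$$
where $H_2$ is the binary entropy function.

Take a union bound over the $2^{2n}$ colorings. Except with probability $2^{-0.65n}$, every coloring violates more than $0.03n$ links. The paths of different links are edge-disjoint. So every 2-coloring of $G_x$ then has more than $0.03n\ge N/300\ge\epsilon dN$ monochromatic edges. ∎

**Claim 5.4** *(only a cycle can reveal the difference):* The acceptance probabilities of $w$ under $\mathcal N$ and under $\mathcal Y$ conditioned on $\alpha$ differ by at most $1/9$.

**Proof:** We couple the two executions, using the same coins. Suppose that they have agreed so far. Let the *current view* consist of $\alpha$ and the records returned so far. It has at most $s=(4p+1)q$ records. A probe to a link of this view has the same answer in both executions.

Consider a probe to a new link. Under $\mathcal Y$, the current view is the conjunction of a condition on the bijections and a condition on $\chi$. So these remain independent after conditioning. In both executions, the other endpoint of the new link is therefore uniform among the vertices on the opposite side whose link of that index is still unknown. There are at least $n-s$ such vertices. We choose the same one in both executions.

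Suppose that the two endpoints are not connected by links of the current view. Flipping $\chi$ on the component of one endpoint preserves the view and flips the new label. Thus the label is uniform under $\mathcal Y$, as it is under $\mathcal N$, and we choose the same label in both.

Hence the executions can diverge only when a new link closes a cycle. This requires its random endpoint to appear in the current view, which has probability at most $s/(n-s)$. By Eq. (4), the total probability of divergence is at most $qs/(n-s)\le1/9$. ∎

**Conclusion.** By Claims 5.2 and 5.4, the string $w$ is accepted under $\mathcal N$ with probability greater than $0.44$. By Claim 5.3 and soundness, this probability is at most $1/3+2^{-0.65n}<0.38$. So Eq. (4) is false, and Theorem 1.2 follows. ∎

For Corollary 1.3, take $p=\lceil N^{1/3}\rceil$ in Theorem 1.1, and note that Theorem 1.2 forces $\max(p,q)=\Omega(N^{1/3})$.

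## 6 The Interactive Model

In this section we prove Theorem 1.6. Set $t=\lceil5\epsilon^{-2}\ln(2N)\rceil$ and $k=\lceil4/\epsilon\rceil$.

**Algorithm 6.1** *(the parity protocol, following [RVW13]):*

1. The verifier takes $k$ independent $t$-walks from uniformly chosen vertices. If they need more than $6kt$ queries in total, it accepts at once.
2. It sends the first and last vertex of each walk.
3. The prover returns one bit per walk. The verifier accepts if each bit is the parity of the number of moves in that walk.

In a bipartite graph, the endpoints determine the parity, so completeness is perfect. The query and communication bounds are immediate.

### 6.1 Soundness

Let $\widehat G$ be the graph on $[N]\times\{0,1\}$ that joins $(u,b)$ to $(v,1-b)$ whenever $\{u,v\}\in E$. A walk in $\widehat G$ is a walk in $G$ that keeps track of its parity. Let $\nu_x$ be the distribution of the last vertex of a $t$-walk in $\widehat G$ from $x$. For $\{u,v\}\in E$, let $\delta_{uv}$ be the statistical distance between $\nu_{(u,0)}$ and $\nu_{(v,1)}$.

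The next claim is an instance of the entropy method for random walks (cf. [BDKY15]).

**Claim 6.2** *(neighbors have similar endpoint distributions):* $\sum_{\{u,v\}\in E}\delta_{uv}\le\epsilon dN/6$.

**Proof:** Let $\widehat L$ be the Laplacian of $\widehat G$, and let $\lambda=d/t$. Summing over the length of the walk shows that the matrix $(\nu_x(y))$ equals $\lambda(\lambda I+\widehat L)^{-1}$. In particular, it is symmetric.

Fix $y$, and let $f(x)=\nu_x(y)$. Then $f$ is a probability vector, it is positive exactly on the component of $y$, and $\widehat Lf=\lambda(\mathbf 1_y-f)$. Summing over the edges of that component,
$$\sum_{\{x,x'\}}(f(x)-f(x'))\ln\frac{f(x)}{f(x')}=\lambda\Big(\ln f(y)-\sum_xf(x)\ln f(x)\Big)\le\lambda\ln(2N).$$

Now sum over $y$. Each edge $\{x,x'\}$ contributes the sum of the two relative entropies between $\nu_x$ and $\nu_{x'}$. By Pinsker's inequality, this is at least four times their squared statistical distance. Each $\{u,v\}\in E$ has two lifts, both with distance $\delta_{uv}$. Hence
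$$8\sum\delta_{uv}^2\le2\lambda N\ln(2N).$$
Since $|E|\le dN/2$, the Cauchy–Schwarz inequality gives $\sum\delta_{uv}\le dN\sqrt{\ln(2N)/(8t)}\le\epsilon dN/6$. ∎

**Lemma 6.3** *(parities are hard to guess):* Let $G$ be $\epsilon$-far from bipartite. Every rule $\Pi:[N]^2\to\{0,1\}$ for guessing the parity of a $t$-walk from its endpoints errs with probability at least $\epsilon/2$, when the start vertex is uniform.

**Proof:** Let $\mathrm{err}(v)$ be the error probability for walks that start at $v$, and let $\mu_v$ be the distribution of their last vertex. For an edge $\{u,v\}$, the distributions $\mu_u$ and $\mu_v$ are within distance $\delta_{uv}$.

We use correlated sampling [KT02, Hol09]: any family of distributions on a finite set can be sampled jointly so that each two samples differ with probability at most twice the statistical distance of their distributions. Draw $Y_v\sim\mu_v$ in this way, and give $v$ the color $\Pi(v,Y_v)$.

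Fix an edge $\{u,v\}$, and let $D=\{y:\Pi(u,y)=\Pi(v,y)\}$. The edge is monochromatic with probability at most $2\delta_{uv}+\mu_u(D)$.

By the definition of $\delta_{uv}$, walks from $u$ and $v$ can be coupled so that, except with probability $\delta_{uv}$, they end at the same vertex with opposite parities. If this vertex is in $D$, then $\Pi$ errs on one of them. Thus
$$\mu_u(D)\le\delta_{uv}+\mathrm{err}(u)+\mathrm{err}(v).$$

By Claim 6.2, the expected number of monochromatic edges is at most $\epsilon dN/2+d\sum_v\mathrm{err}(v)$. This number must exceed $\epsilon dN$, and the lemma follows. ∎

Ignore the cutoff in Step 1 for a moment. Given the verifier's message, the $k$ parities are independent, so an optimal prover guesses each one separately. By Lemma 6.3, it succeeds with probability at most $(1-\epsilon/2)^k\le e^{-2}$. By Markov's inequality, the cutoff adds at most $1/6$. The soundness error is therefore less than $1/3$.

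### 6.2 A sublinear honest prover

Let $\gamma=1/(40kt)$ and $t'=\lceil16\gamma^{-5/2}\sqrt{dN}\rceil$. The prover uses Construction 3.1 with parameter $t'$, drawing cards as they are needed. For each pair of endpoints, it runs the two $\omega$-walks and returns the parity of their total number of moves. In a bipartite graph, this answer is correct whenever the two roots coincide.

For these parameters $K\ge dN$, so all trees are small. By Theorem 1.5, the expected fraction of slots that hold an edge between different trees is at most $2\gamma$. The verifier's walks are independent of the deck, and each of their non-stopping steps uses a uniformly distributed slot. So the probability that any of them passes between two trees is at most $2\gamma kt=1/20$.

The prover makes $2kt'$ queries in expectation. Halting it after $40kt'$ queries adds at most $1/20$ to its failure probability. Theorem 1.6 follows. ∎

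**Optimality.** Suppose that a protocol exchanges $c$ bits and makes $q$ queries. There are at most $2^{2^c}$ deterministic prover strategies. Draw $O(2^c)$ random tapes for the verifier, and run each tape against all sequences of prover bits. By Hoeffding's inequality and a union bound, with probability at least $2/3$ this estimates the acceptance probability of every strategy to within $0.1$.

We obtain a tester with $O(4^cq)$ queries. For $\epsilon\le1/(300d)$, Theorem 1.2 with $p=0$ now gives $c+q=\Omega(\log N)$.

## 7 Open Problems

Our bounds are tight in $N$ and $p$, but we have not determined the dependence on the other parameters.

1. *What is the best power of $\gamma$ in Theorem 1.5?* Any improvement on $\gamma^5$ would improve the dependence on $\epsilon$ in Theorem 1.1.
2. *Can the whole trade-off be attained by an efficient verifier?* Theorem 1.4 attains it, up to logarithmic factors, for $p\ge N^{1/3}$. For shorter proofs, our seed no longer fits in the proof.

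**The unbounded-degree model.** Theorem 1.1 loses a factor of $\sqrt d$, and it measures distance relative to $dN$. We do not know the right trade-off when the degrees are unrestricted and distance is measured relative to the number of edges.
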